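\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,geometry,mathpazo}
\usepackage[bf,small]{titlesec}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\uk}{\underline{k}}
\newcommand{\uN}{\underline{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\coMod}{\mathrm{coMod}}
\newcommand{\DAlg}{\mathrm{DAlg}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\Map}{\mathrm{Map}}
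\newcommand{\map}{\mathrm{map}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\fib}{\mathrm{fib}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
\newtheorem{ntn}[equation]{Notation}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{recollection}[equation]{Recollection}

\title{\large A short proof of the filtered Hochschild--Kostant--Rosenberg theorem\\ for real Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yang's theorem that the real Hochschild homology of a derived involutive algebra has a natural filtration whose associated graded is the involutive de Rham complex.
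The proof uses no parametrized $\infty$-categories, filtered monads or slices.
Every functor in the theorem is obtained as a Weil restriction, and all the comparisons between them are instances of base change.
The bialgebra structure on the filtered involutive circle comes from a cell decomposition and one connectivity estimate, which also show that this structure is unique.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Hochschild--Kostant--Rosenberg theorem}
The Hochschild homology groups of a smooth algebra are its modules of differential forms \cite{HKR}.
Raksit \cite{Rak} and Moulinos--Robalo--To\"en \cite{MRT} explain this by means of a filtration on the circle.
Hochschild homology is the free derived algebra with an action of the circle, the derived de Rham complex is the free derived algebra with an action of its associated graded, and the free algebra with an action of the filtered circle connects the two.

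For rings with involution, one replaces $S^1$ by the circle $S^\sigma$ with complex conjugation, and Hochschild homology by real Hochschild homology.
Yang \cite{Yang} extended Raksit's theorem to this setting by developing filtered objects, bialgebras and derived algebras inside the theory of $C_2$-$\infty$-categories.
The aim of this paper is to prove her theorem without that apparatus.

\subsection{The main result}
Let $k$ be a commutative ring with an involution, and let $\uk$ be its fixed point Mackey functor.
The statement involves the following notions, all of which are constructed below.
\begin{itemize}
\item The $\infty$-category $\DAlg^\sigma_{\uk}$ of \emph{derived involutive $\uk$-algebras}, which need not be connective, and its graded and filtered versions.
Such an algebra $A$ determines a $C_2$-$\E_\infty$-$\uk$-algebra, and has an underlying derived $k$-algebra $A^e$.
\item A filtered bialgebra $O_\fil$ whose colimit is the algebra of cochains on $S^\sigma$, and whose associated graded is $O_\gr\simeq\uk\oplus\Sigma^{-\sigma}\uk(-1)$.
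A \emph{filtered $S^\sigma$-action} on a filtered algebra is a coaction of $O_\fil$.
An \emph{$h^\sigma_+$-dg algebra} is a graded algebra $X$ with a coaction of $O_\gr$; in particular it has differentials $\Sigma^\sigma X^i\to X^{i+1}$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.2.1]{Yang}}]\label{thm:main}
The following objects and equivalences exist, naturally in $A\in\DAlg^\sigma_{\uk}$.
\begin{enumerate}[label=(\arabic*)]
\item There is an algebra $\HR(A/\uk)\in\DAlg^\sigma_{\uk}$ which is equivalent to $\THR(A)\otimes_{\THR(\uk)}\uk$ as a $C_2$-$\E_\infty$-algebra, and $\HR(A/\uk)^e\simeq\HH(A^e/k)$.
\item There is an $A$-module $\LL_{A/\uk}$ which corepresents derivations, and $(\LL_{A/\uk})^e\simeq\LL_{A^e/k}$.
\item There is an initial nonnegatively graded $h^\sigma_+$-dg algebra $\LL\Omega^{\sigma,\bullet}_{A/\uk}$ with a map from $A$ to its weight zero part.
As a graded derived involutive algebra,
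\[ \LL\Omega^{\sigma,\bullet}_{A/\uk}\simeq\LSym_A\bigl(\Sigma^\sigma\LL_{A/\uk}(1)\bigr). \]
Its underlying $h_+$-dg algebra is Raksit's derived de Rham complex of $A^e$ over $k$.
\item There is an initial $\Z_{\geq0}$-filtered algebra with filtered $S^\sigma$-action $\HR_\fil(A/\uk)$ with a map from $A$ to its zeroth term.
It satisfies
\[ \HR_\fil(A/\uk)^0\simeq\HR(A/\uk),\qquad \gr\,\HR_\fil(A/\uk)\simeq\LL\Omega^{\sigma,\bullet}_{A/\uk}, \]
the second as $h^\sigma_+$-dg algebras.
Its underlying filtered algebra, with its filtered $S^1$-action, is Raksit's $\HH_\fil(A^e/k)$.
\end{enumerate}
\end{theorem}

Three observations account for the length of the proof.
First, a natural transformation into the derived symmetric algebra functor is determined by its values on permutation modules (Lemma \ref{lem:rigid}).
Thus the monad, and every comparison map we need, can be written down in ordinary algebra.
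Second, passage to underlying objects is base change along $k\to k\times k$, so it requires no separate bookkeeping.
Third, $O_\fil$ can be built from cells whose connectivity is read off from a real bar construction (Lemma \ref{lem:conn}).
This makes maps between tensor powers of $O_\fil$ the same as maps between their colimits, so the group structure of $S^\sigma$ lifts for free.

\begin{rmk}[The filtered involutive circle]
In \cite[\S7.1]{Yang} the bialgebra is obtained by truncation, using that the regular slice filtration is monoidal on all tensor powers of the cochains on $S^\sigma$.
This step appears to need a supplement.
Since $S^{4\sigma}/C_2$ is the suspension of $\mathbb{RP}^3$, the module $\Sigma^{-4\sigma}\underline{\Z}$ has homotopy in both degrees $-3$ and $-4$.
So the Postnikov filtration is not monoidal on the fourth power.
Likewise $\Sigma^{-8\sigma}\underline{\Z}\simeq\Sigma^{-4(1+\sigma)}\Sigma^{4-4\sigma}\underline{\Z}$ is not a regular slice, so the slice filtration is not monoidal on the eighth.
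Theorem \ref{thm:circle} provides the bialgebras asserted in \cite{Yang}, and its uniqueness statement shows that Theorem \ref{thm:main} does not depend on how they are constructed.
\end{rmk}

\subsection{Related work}
Theorem \ref{thm:main} and the definitions in it are due to Yang.
Deducing it from universal properties once the filtered circle is available is Raksit's strategy, which Yang follows.
Our Weil restrictions are the algebraic form of the mapping stacks of \cite{MRT}.
The definition of square-zero extensions through dual numbers, and the idea of reducing the de Rham complex to them by a pullback, are also taken from \cite{Rak,Yang}.
We use \cite{Rak} and \cite{Yang} only to identify our objects with theirs.

Lemma \ref{lem:rigid} is a form of the right-left extension of Brantner--Mathew \cite{BM}.
That method is used to extend monads in \cite{BCN} and \cite[\S5]{AHKN}; what we add is the remark that the resulting mapping spaces are discrete whatever the source.
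Detecting the cells of an algebra by a bar construction is a familiar technique, developed systematically in \cite{GKRW}.
We have not seen it applied to the filtered circle.
Nonequivariantly, that object is constructed from the Postnikov filtration in \cite{Rak}, from Witt vectors in \cite{MRT}, and from an adic filtration on $\Z[u^{\pm1}]$ in \cite[\S8]{Ant}.

Hornbostel--Park \cite{HP} independently constructed a filtration on real Hochschild homology, chiefly for trivial involutions, and Park \cite{Park} studied its completeness.
Motivic filtrations on $\THR$ are treated in \cite{Park,AKQ}.
We do not address completeness, nor the results of \cite{Yang} on real cyclic homology.

\subsection{Outline}
In \S\ref{sec:alg} we construct derived involutive algebras.
In \S\ref{sec:inv} we introduce Weil restriction and use it to study the cotangent complex.
In \S\ref{sec:hr} we treat real Hochschild homology, build the filtered involutive circle, and prove Theorem \ref{thm:main}.

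\subsection{Notation \& Conventions}
We use the language of \cite{HTT,HA}.
The symbol $\sigma$ denotes both the involution and the sign representation.
We write $\Mod_{\uk}$ for $\uk$-modules in genuine $C_2$-spectra, $\otimes$ for its tensor product, and $\map$ for mapping spectra.
Connectivity refers to homotopy Mackey functors, and is measured termwise for graded and filtered objects.

Filtrations are decreasing.
The $n$th term $X^n$ of a graded or filtered object is its \emph{weight $n$} part.
For $M\in\Mod_{\uk}$, the object $M(n)$ is characterized by $\Map(M(n),X)\simeq\Map(M,X^n)$.
Thus it is $M$ in weight $n$ (in the filtered case, in all weights $\leq n$) and zero elsewhere.
A $\Z_{\geq0}$-filtered object is one with $\gr^n=0$ for $n<0$.

\section{Derived involutive algebra}\label{sec:alg}
The symmetric powers of a permutation module are permutation modules.
In this section we extend them to a monad on all $\uk$-modules, and establish its formal properties.

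\subsection{Permutation modules and polynomial functors}

\begin{ntn}
For a finite $C_2$-set $S$, let $k[S]$ be the free $k$-module on $S$ with its semilinear involution.
Its fixed point Mackey functor is $\uk\otimes\Sigma^\infty_+S$.
These objects are compact generators of $\Mod_{\uk}$, and the mapping spectra between them are the discrete groups of equivariant $k$-linear maps.

A \emph{context} is one of $\cC=\Mod_{\uk}$, $\Gr(\Mod_{\uk})$, $\Fil(\Mod_{\uk})$, together with the full subcategory $\cP$ of finite sums of the objects $k[S]$, respectively $k[S](n)$.
In each case $\cP$ is an ordinary additive symmetric monoidal category, $\cC$ is the $\infty$-category of additive functors from $\cP^{\mathrm{op}}$ to spectra, and $\cC_{\geq0}$ is freely generated by $\cP$ under sifted colimits.
Let $\cP^\oplus\subseteq\cC$ be the ordinary category of arbitrary sums of objects of $\cP$.
The usual symmetric powers $\Sym^m$ preserve $\cP$, because the involution permutes monomials.
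So $\Sym=\bigoplus_m\Sym^m$ is a monad on $\cP^\oplus$.

For the ring $k\times k$ with the swap involution, $\cP$ is the category of finite free $k$-modules, and the contexts are the nonequivariant ones over $k$.
Base change along $a\mapsto(a,\sigma a)$ is the underlying module functor $(-)^e$.
\end{ntn}

\begin{recollection}\label{rec:poly}
Call a functor between contexts (or finite products of contexts) \emph{polynomial} if it preserves filtered colimits and is $n$-excisive for some $n$.
We use two results.
\begin{enumerate}[label=(\alph*)]
\item A functor of stable $\infty$-categories is $n$-excisive if and only if it has degree $\leq n$ in the sense of Eilenberg--Mac Lane and preserves realizations of skeletal simplicial objects \cite[Proposition 2.15]{BGMN}.
\item A functor of degree $\leq n$ from an additive category to a stable $\infty$-category extends uniquely to an $n$-excisive functor on the stable envelope \cite[Theorem 2.19]{BGMN}.
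\end{enumerate}
By (a), polynomial functors preserve sifted colimits.
Since $n$-excisiveness is self-dual, they also preserve totalizations of coskeletal cosimplicial objects.
By (b) and Ind-extension, a functor $\cP\to\cC'$ of finite degree extends uniquely to a polynomial functor $\cC\to\cC'$.
\end{recollection}

Call a functor $\cC\to\cC'$ \emph{ind-polynomial} if it is a filtered colimit of polynomial functors which carry $\cP$ into $\cP'$.
Such functors are closed under composition and tensor products.

\begin{lemma}\label{lem:rigid}
Let $F,G\colon\cC\to\cC'$ be functors, where $F$ preserves sifted colimits and $G$ is ind-polynomial.
Then restriction $\Nat(F,G)\to\Nat(F|_{\cP},G|_{\cP})$ is an equivalence.
In particular:
\begin{enumerate}[label=(\arabic*)]
\item If $F$ preserves connective objects, then $\Nat(F,G)$ is a set.
\item If $F$ is also ind-polynomial, a transformation $F\to G$ which is invertible on $\cP$ is invertible.
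\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cP_n\subseteq\cC_{\geq-n}$ be the full subcategory on the objects $X=\Tot P^\bullet$, where $P^\bullet$ is the cosimplicial object associated by Dold--Kan to a complex in $\cP$ concentrated in cohomological degrees $[0,n]$.
It contains both $\cP$ and $\Sigma^{-n}\cP$.

Since $F$ preserves filtered colimits, it is left Kan extended from the compact objects, hence from $\bigcup_n\cC_{\geq-n}$.
Its restriction to $\cC_{\geq-n}$ is left Kan extended from $\Sigma^{-n}\cP$, hence from $\cP_n$ \cite[5.5.8.15, 4.3.2.8]{HTT}.
So it suffices to show that $G|_{\cP_n}$ is right Kan extended from $\cP$.

For $X=\Tot P^\bullet$ as above and $Q\in\cP$, we have $\Map(X,Q)\simeq|\Map(P^\bullet,Q)|$.
The right Kan extension therefore takes the value $\Tot G(P^\bullet)$ at $X$.
Write $G=\colim G_i$ as in the definition.
Then $G_i(X)\simeq\Tot G_i(P^\bullet)$ by Recollection \ref{rec:poly}.
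The objects $G_i(P^j)$ are discrete, and filtered colimits commute with totalizations of coconnective objects.
Hence $G(X)\simeq\Tot G(P^\bullet)$.
\end{proof}

\subsection{Derived rings with involution}
Let $\cE$ be the monoidal $\infty$-category of endofunctors of $\cC$ which preserve sifted colimits and connective objects.
Suppose that $G\in\cE$ is \emph{$0$-truncated}, meaning that $\Nat(F,G)$ is a set for all $F\in\cE$.
Then monad structures on $G$, and maps to $G$ from monads in $\cE$, may be specified in the homotopy category of $\cE$, because all higher coherences lie in the discrete spaces $\Nat(F,G)$.

\begin{cons}
Let $\LSym^m\colon\cC\to\cC$ be the polynomial extension of $\Sym^m$, and put $\LSym=\bigoplus_m\LSym^m$.
By Lemma \ref{lem:rigid}, $\LSym$ is $0$-truncated in $\cE$, and the monad structure of $\Sym$ extends uniquely to it.
Its algebras are the \emph{derived involutive algebras} in $\cC$, or simply \emph{algebras}.
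They form a presentable $\infty$-category $\DAlg(\cC)$, in which limits and sifted colimits are computed in $\cC$.
We put $\DAlg^\sigma_{\uk}=\DAlg(\Mod_{\uk})$.

Ordinary commutative algebras in $\cP^\oplus$ are algebras in this sense.
We also have
\begin{equation}\label{eq:weights}
\LSym(M(n))\simeq\bigoplus_{m\geq0}(\LSym^mM)(mn),
\end{equation}
since both sides are ind-polynomial in $M$ and they agree on permutation modules.
\end{cons}

To compare with $\THR$, we need the following standard facts \cite{HHR,BH,NS}.

\begin{recollection}\label{rec:normed}
\begin{enumerate}[label=(\alph*)]
\item The fixed point Mackey functor of a commutative ring with involution is a Tambara functor, hence functorially a $C_2$-$\E_\infty$-ring \cite{Ull,CHLL}.
\item The $C_2$-$\E_\infty$-$\uk$-algebras are monadic over $\Mod_{\uk}$, and the monad lies in $\cE$.
Their colimits are computed in $\E_\infty$-$\uk$-algebras.
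\item On such algebras, $(-)^e$ has a left adjoint.
It is given on modules by the relative norm $\uN M=\uk\otimes_{N_e^{C_2}k}N_e^{C_2}M$.
The functor $\uN$ preserves sifted colimits, and
\[ \uN(\Sigma^nk)\simeq\Sigma^{n+n\sigma}\uk,\qquad \uN(M\oplus M')\simeq\uN M\oplus\uN M'\oplus\mathrm{Ind}_e^{C_2}(M\otimes_k\sigma^*M'). \]
In particular $\uN$ is polynomial and takes finite free modules to permutation modules.
\item For a $C_2$-$\E_\infty$-ring $A$, one has $\THR(A)\simeq A\otimes_{N_e^{C_2}A^e}A$ \cite{DMPR}.
\end{enumerate}
\end{recollection}

A \emph{change of context} is one of the following functors: base change along a map of rings with involution, $M\mapsto M(0)$, the associated graded, the colimit of a filtration, or the sum of the weights of a graded object.

\begin{prop}\label{prop:formal}
\begin{enumerate}[label=(\arabic*)]
\item There is a colimit-preserving forgetful functor $\Theta$ from $\DAlg(\cC)$ to $\E_\infty$-algebras in $\cC$.
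For $\cC=\Mod_{\uk}$ it lifts to $C_2$-$\E_\infty$-$\uk$-algebras.
In particular, pushouts of algebras are relative tensor products.
\item A change of context $f$ and its right adjoint $g$ lift to an adjunction on algebras.
The lifts commute with the forgetful functors to $\E_\infty$-algebras, and $f\circ\LSym\simeq\LSym\circ f$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $T\in\cE$ be the free $\E_\infty$-algebra monad or the free $C_2$-$\E_\infty$-algebra monad.
Ordinary commutative algebras in $\cP^\oplus$ are functorially $T$-algebras.
So for $P\in\cP^\oplus$ there is a natural $T$-algebra map $\theta_P\colon TP\to\Sym P$ extending the inclusion of $P$.
By Lemma \ref{lem:rigid} it extends to a unital transformation $\theta\colon T\to\LSym$.
Multiplicativity of $\theta$ is an equality of two maps $TTP\to\Sym P$.
Both are $T$-algebra maps extending $\theta_P$, so they agree.
Thus $\theta$ is a map of monads, and it induces $\Theta$.
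The two versions of $\theta$ are compatible, since they are so on $\cP$.

The functor $\Theta$ preserves sifted colimits and the initial object.
The map $\LSym X\otimes\LSym Y\to\LSym(X\oplus Y)$ is invertible on $\cP\times\cP$, hence everywhere by Lemma \ref{lem:rigid}.
Every algebra is a geometric realization of free ones, so $\Theta$ preserves coproducts, and hence all colimits.

(2) The functor $f\colon\cC\to\cC'$ is symmetric monoidal, carries $\cP$ into $\cP'$, and commutes there with the monad $\Sym$.
Lemma \ref{lem:rigid} gives an equivalence $\alpha\colon f\circ\LSym\simeq\LSym\circ f$.
Since $f(\cP)\subseteq\cP'$, the functor $g$ preserves colimits and connective objects.
So the monad $g\circ\LSym\circ f$ lies in $\cE$.
It is $0$-truncated, because $\Nat(F,g\circ\LSym\circ f)\simeq\Nat(f\circ F,\LSym\circ f)$.
The mate $\LSym\to g\circ\LSym\circ f$ of $\alpha$ is therefore a map of monads compatible with $\theta$, as the required identities can be checked on $\cP$.

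This map lifts $g$ to algebras.
The lift has a left adjoint, which takes $\LSym X$ to $\LSym(fX)$.
The canonical comparison between $f$ and this left adjoint is $\alpha$ on free algebras.
Both preserve sifted colimits, so it is an equivalence on all algebras.
\end{proof}

\begin{rmk}[Comparison of definitions]\label{rmk:compare}
Yang's monad \cite[\S5.2]{Yang} is the colimit of polynomial functors.
On $P\in\cP$, the $i$th of these is the image of $\underline{\pi}_0T^{\leq i}P$ in the fixed point Mackey functor of $\Sym^{\leq i}P$, where $T$ is the free $C_2$-$\E_\infty$-algebra monad.
This image is everything.
Indeed, an invariant polynomial is a sum of transfers and of invariant multiples of invariant monomials, and an invariant monomial is a product of invariant variables and norms $x\cdot\sigma x$.
So her monad is ind-polynomial and restricts to $\Sym$.
By Lemma \ref{lem:rigid} it is ours, and so is her functor $\Theta$.

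In the same way, the ring $k\times k$ recovers the monad of \cite[\S4]{Rak} over $k$.
Algebras for it are the same as derived $\Z$-algebras under $k$, by \cite[4.7.3.16]{HA}: the free algebras agree on modules induced from $\Z$, and hence on realizations of these, that is, on all $k$-modules.
\end{rmk}

\begin{cons}
For a finite $C_2$-set $S$, let $\cO(S)\in\DAlg^\sigma_{\uk}$ be the ring of $k$-valued functions on $S$.
Extend $\cO$ from orbits to $C_2$-spaces by sending colimits to limits.
For finite $X$, the module $\cO(X)$ is dual to $\uk\otimes\Sigma^\infty_+X$.
Hence $\cO$ commutes with base change on finite $C_2$-spaces, and takes their products to tensor products.

By a \emph{bialgebra} we mean a coalgebra in $(\DAlg(\cC),\otimes)$.
Everything below holds equally for associative and for commutative coalgebras.
The group structure of the circle makes $\cO(S^\sigma)\simeq\uk\oplus\Sigma^{-\sigma}\uk$ a bialgebra.
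\end{cons}

\section{Involutive cohomological invariants}\label{sec:inv}
All the functors in Theorem \ref{thm:main} come from one construction, which we describe in \S\ref{subsec:weil}.
In \S\ref{subsec:cot} we compute it for the dual numbers and for a shift of them.

\subsection{Weil restriction}\label{subsec:weil}
Let $H\in\DAlg(\cC)$ be dualizable as an object of $\cC$.
Then the endofunctor $H\otimes-$ of $\DAlg(\cC)$ preserves limits and sifted colimits.
Its left adjoint $W_H$ is the \emph{Weil restriction} along $H$.
By adjunction, the assignment $H\mapsto W_H$ takes pullbacks to pushouts, and
\begin{equation}\label{eq:wfree}
W_H(\LSym X)\simeq\LSym(H^\vee\otimes X).
\end{equation}

\begin{prop}\label{prop:weil}
Let $f$ be a change of context.
\begin{enumerate}[label=(\arabic*)]
\item There is an equivalence $f\circ W_H\simeq W_{fH}\circ f$, natural in $H$.
\item If $H$ is a bialgebra, the forgetful functor $U\colon\coMod_H(\DAlg(\cC))\to\DAlg(\cC)$ has a left adjoint $F_H$.
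Moreover $U\circ F_H\simeq W_H$ and $f\circ F_H\simeq F_{fH}\circ f$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $g$ be right adjoint to $f$.
As $H$ is dualizable, the map of algebras $H\otimes gB\to g(fH\otimes B)$ is an equivalence.
Taking left adjoints gives (1).

For (2), view $H$ as the cosimplicial algebra $H^{\otimes\bullet}$.
A comodule is a cosimplicial algebra $X^\bullet$ under $H^{\otimes\bullet}$ for which the maps $H^{\otimes n}\otimes X^0\to X^n$ induced by the last vertex are equivalences \cite[\S4.2.2]{HA}.
This condition is accessible, and is stable under limits and colimits.
So comodules form a presentable $\infty$-category, and $U$ has both a left adjoint $F_H$ and a right adjoint $R$.
The latter is the cofree comodule, so $UR\simeq H\otimes-$.
Since $UF_H$ is left adjoint to $UR$, it is $W_H$.

Finally, applying $f$ and $g$ levelwise gives an adjunction between cosimplicial algebras under $H^{\otimes\bullet}$ and under $(fH)^{\otimes\bullet}$.
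Both functors preserve comodules, the second by the first line of this proof.
The right adjoint commutes with $U$, so the left adjoint commutes with the free functors.
\end{proof}

\subsection{The involutive cotangent complex}\label{subsec:cot}
Let $\cM$ be the $\infty$-category of pairs $(B,M)$, where $B\in\DAlg^\sigma_{\uk}$ and $M$ is a module over $\Theta B$.
Let $\ev(R)=(R^0,R^1)$ for a nonnegatively graded algebra $R$.
This functor to $\cM$ preserves limits and sifted colimits.
Its left adjoint is the free graded algebra $(B,M)\mapsto\LSym_B(M(1))$.

The left adjoint is fully faithful.
Indeed, it takes the free pair $(\LSym X,\LSym X\otimes Y)$ to $\LSym(X(0)\oplus Y(1))$.
So the unit is invertible on free pairs by (\ref{eq:weights}), and every pair is a geometric realization of free ones.
Call the graded algebras in its essential image \emph{symmetric}.
They are closed under colimits.

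\begin{defn}[{cf.\ \cite[\S4.4]{Rak}, \cite[\S6.1]{Yang}}]
Let $\uk[\epsilon]=\uk\oplus\uk(-1)$ be the graded dual numbers.
The \emph{square-zero extension} of $(B,M)$ is the algebra
\[ B\oplus M=\bigl(\uk[\epsilon]\otimes\LSym_B(M(1))\bigr)^0. \]
\end{defn}

For any nonnegatively graded $R$, the counit $\LSym_{R^0}(R^1(1))\to R$ induces an equivalence of algebras
\begin{equation}\label{eq:sqzero}
R^0\oplus R^1\simeq(\uk[\epsilon]\otimes R)^0.
\end{equation}
The cited definitions use the right-hand side for $R$ concentrated in weights $0$ and $1$, so they agree with ours.

We will need twisted loops.
Given algebra maps $B\to R\to B$ composing to the identity, put
\[ \Omega^\sigma_BR=B\times_{R'}R,\qquad\text{where}\quad R'=B\times_{\cO(C_2)\otimes B}(\cO(C_2)\otimes R). \]
If $R\simeq B\oplus I$ as a $B$-module, then $\Omega^\sigma_BR\simeq B\oplus\Sigma^{-\sigma}I$, because $\Sigma^{-\sigma}\uk$ is the fiber of $\uk\to\cO(C_2)$.
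In particular, the graded algebra $E=\Omega^\sigma_{\uk}\uk[\epsilon]$ has underlying object $\uk\oplus\Sigma^{-\sigma}\uk(-1)$.

\begin{prop}\label{prop:cot}
\begin{enumerate}[label=(\arabic*)]
\item The square-zero extension functor $\cM\to\DAlg^\sigma_{\uk}$ has a left adjoint of the form $A\mapsto(A,\LL_{A/\uk})$.
The module $\LL_{A/\uk}$ is compatible with base change in $k$.
\item There is a natural equivalence $W_E(A(0))\simeq\LSym_A(\Sigma^\sigma\LL_{A/\uk}(1))$.
\end{enumerate}
\end{prop}
\begin{proof}
For $H=\uk[\epsilon]$ or $H=E$, the algebra $W_H(A(0))$ is symmetric, and the augmentation of $H$ identifies its weight zero part with $A$.
For free $A$ this follows from (\ref{eq:wfree}), and in general by taking realizations.
Let $(B,M)\in\cM$ and put $R=\LSym_B(M(1))$.
By full faithfulness,
\[ \Map_{\cM}\bigl(\ev\,W_H(A(0)),(B,M)\bigr)\simeq\Map(W_H(A(0)),R)\simeq\Map(A,(H\otimes R)^0). \]
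Taking $H=\uk[\epsilon]$ gives (1), with $\LL_{A/\uk}=W_{\uk[\epsilon]}(A(0))^1$.
This commutes with base change by Proposition \ref{prop:weil}.

Now take $H=E$.
The functor $(-\otimes-)^0$ preserves pullbacks in each variable and commutes with $\cO(C_2)\otimes-$.
It also takes both $(\uk,R)$ and $(\uk[\epsilon],B(0))$ to $B$.
Hence
\[ (E\otimes R)^0\simeq\Omega^\sigma_B\bigl((\uk[\epsilon]\otimes R)^0\bigr)\simeq\bigl(\uk[\epsilon]\otimes\Omega^\sigma_{B(0)}R\bigr)^0\simeq B\oplus\Sigma^{-\sigma}M, \]
where the last step is (\ref{eq:sqzero}).
By (1), maps from $A$ to this algebra are maps of pairs $(A,\Sigma^\sigma\LL_{A/\uk})\to(B,M)$.
So $\ev\,W_E(A(0))\simeq(A,\Sigma^\sigma\LL_{A/\uk})$, and (2) follows because $W_E(A(0))$ is symmetric.
\end{proof}

\section{Real Hochschild homology}\label{sec:hr}
In \S\ref{subsec:norm} we identify real Hochschild homology with a Weil restriction.
In \S\ref{subsec:circle} we construct the filtered involutive circle; this is the only part of the argument which is not formal.
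The main theorem is assembled in \S\ref{subsec:main}.

\subsection{Norms and linearization}\label{subsec:norm}

\begin{defn}
Put $NA=W_{\cO(C_2)}(A)$ and $\HR(A/\uk)=W_{\cO(S^\sigma)}(A)$.
The unit of $\cO(C_2)$ induces a map $NA\to A$.
Since $S^\sigma$ is the pushout of $*\leftarrow C_2\to*$, we have $\HR(A/\uk)\simeq A\otimes_{NA}A$.
\end{defn}

\begin{prop}\label{prop:norm}
There is a natural equivalence $\uN(A^e)\simeq NA$ of $C_2$-$\E_\infty$-$\uk$-algebras over $A$.
Consequently $\HR(A/\uk)\simeq\THR(A)\otimes_{\THR(\uk)}\uk$.
Moreover $(NA)^e\simeq A^e\otimes_kA^e$ and $\HR(A/\uk)^e\simeq\HH(A^e/k)$.
\end{prop}
\begin{proof}
Apply $(-)^e$ to the unit $A\to\cO(C_2)\otimes NA$, and project from $\cO(C_2)^e=k\times k$ to the first factor.
This gives a section $A^e\to(NA)^e$ of the map $(NA)^e\to A^e$.
It is adjoint to a map $\uN(A^e)\to NA$ over $A$.

Both sides preserve sifted colimits, so we may take $A=\LSym X$.
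By (\ref{eq:wfree}), the map is then
\[ \uN((\LSym X)^e)\longrightarrow\LSym(k[C_2]\otimes X). \]
This is a transformation of ind-polynomial functors, so by Lemma \ref{lem:rigid} we may take $X\in\cP$.
Now both sides lie in $\cP^\oplus$, and it suffices to check on underlying modules.
There the map is the isomorphism $\Sym X\otimes_k\Sym X\cong\Sym(X\oplus X)$.

The formula for $\HR$ follows from Recollection \ref{rec:normed}(d) by commuting pushouts.
The last sentence follows from Proposition \ref{prop:weil}(1), because nonequivariantly $W_{k\times k}(B)\simeq B\otimes_kB$.
\end{proof}

\subsection{The involutive filtered circle}\label{subsec:circle}
Call a graded or filtered algebra $B$ \emph{connected} if $B^n=0$ for $n>0$ and the unit $\uk\to B^0$ is an equivalence.

\begin{theorem}\label{thm:circle}
\begin{enumerate}[label=(\arabic*)]
\item There is a connected filtered bialgebra $O_\fil$ whose colimit is the bialgebra $\cO(S^\sigma)$, and whose associated graded $O_\gr$ has underlying object $\uk\oplus\Sigma^{-\sigma}\uk(-1)$.
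These properties determine it up to equivalence.
\item Any connected graded algebra (resp.\ bialgebra) with underlying object $\uk\oplus\Sigma^{-\sigma}\uk(-1)$ is equivalent to $O_\gr$ as an algebra (resp.\ bialgebra).
\end{enumerate}
\end{theorem}

We build $O_\fil$ by attaching cells, one weight at a time.

\begin{lemma}\label{lem:cell}
Let $B$ be a connected graded or filtered algebra, let $w\geq1$, and let $K\to B^{-w}$ be a map of modules.
Put $B'=B\otimes_{\LSym(K(-w))}\uk$.
Then $B\to B'$ is an equivalence in weights $>-w$, and $K\to B^{-w}\to(B')^{-w}$ is a cofiber sequence.
\end{lemma}
\begin{proof}
Write $\Lambda=\LSym(K(-w))$.
By (\ref{eq:weights}), the sequence of $\Lambda$-modules $\Lambda\otimes K(-w)\to\Lambda\to\uk$ has total cofiber concentrated in weights $\leq-2w$.
This remains so after applying $B\otimes_\Lambda-$, since $B$ and $\Lambda$ vanish in positive weights.
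Finally, $B\otimes K(-w)$ is zero in weights $>-w$ and is $K$ in weight $-w$.
\end{proof}

\begin{cons}\label{cons:cells}
Write $O=\cO(S^\sigma)\simeq\uk\oplus\Sigma^{-\sigma}\uk$.
Let $c$ be the right adjoint of $\colim$, so that $cO$ is the constant filtered algebra.
We define connected filtered algebras $B_1\to B_2\to\cdots$ over $cO$.
Start with $B_1=\LSym(\Sigma^{-\sigma}\uk(-1))$, for which $B_1^{-1}\to O$ is an equivalence.
For $w\geq2$ put
\[ K_w=\fib(B_{w-1}^{-w}\to O),\qquad B_w=B_{w-1}\otimes_{\LSym(K_w(-w))}\uk. \]
The canonical nullhomotopy of $K_w\to O$ extends $B_{w-1}\to cO$ to $B_w$.

Let $O_\fil=\colim_wB_w$.
By Lemma \ref{lem:cell} it is connected, and $O_\fil^{-w}\simeq O$ for all $w\geq1$.
So its colimit is $O$, and $O_\gr=\gr\,O_\fil$ has underlying object $\uk\oplus\Sigma^{-\sigma}\uk(-1)$.
The graded algebras $D_w=\gr B_w$ build $O_\gr$ from the same cells.
As $\uk$ vanishes in negative weights, they and the pushouts defining them are uniquely augmented.
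\end{cons}

\begin{lemma}\label{lem:conn}
For $w\geq2$, the module $\Sigma^{1+\sigma}K_w$ is connective.
\end{lemma}
\begin{proof}
For an augmented algebra $D$, graded or not, let $\beta D=\uk\otimes_{ND}D$ be its real bar construction.
The functor $\beta$ preserves colimits of augmented algebras.
By (\ref{eq:wfree}) and the cofiber sequence $k[C_2]\to\uk\to\Sigma^\sigma\uk$, we have $\beta(\LSym X)\simeq\LSym(\Sigma^\sigma X)$.

\emph{Step 1: $\beta O_\gr$ is connective.}
We may forget the grading, by Proposition \ref{prop:weil}(1).
So let $D$ be an algebra with augmentation ideal $\Sigma^{-\sigma}\uk$.
By isotropy separation, it suffices to show that the underlying spectrum and the geometric fixed points $\Phi$ of $\beta D$ are connective.
They are
\[ k\otimes_{D^e\otimes D^e}D^e\simeq k\otimes_{D^e}k\qquad\text{and}\qquad\Phi\uk\otimes_{\Phi ND}\Phi D. \]
The augmentation ideal of $D^e$ is $\Sigma^{-1}k$.
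By Proposition \ref{prop:norm} and Recollection \ref{rec:normed}(c), that of $ND$ is the sum of $\Sigma^{-1-\sigma}\uk$ and an induced module.
So that of $\Phi ND$ is $\Sigma^{-1}\Phi\uk$.
Also $\Phi D\simeq\Phi\uk\oplus\Phi\uk$ is connective.

Thus both spectra have the form $R\otimes_\Lambda M$, where $R$ and $M$ are connective and $\Lambda$ is an augmented $R$-algebra with augmentation ideal $I\simeq\Sigma^{-1}R$.
The skeletal filtration of the bar construction has quotients $(\Sigma I)^{\otimes_Rj}\otimes_RM\simeq M$.
Hence both are connective.

\emph{Step 2: induction on $w$.}
The algebra $\beta D_1\simeq\LSym(\uk(-1))$ is connected and connective.
We have $\beta O_\gr\simeq\colim_w\beta D_w$, and
\[ \beta D_w\simeq\beta D_{w-1}\otimes_{\LSym(\Sigma^\sigma K_w(-w))}\uk. \]
By Lemma \ref{lem:cell}, each $\beta D_w$ is connected, and there is a cofiber sequence
\[ \Sigma^\sigma K_w\to Y\to Y',\qquad Y=(\beta D_{w-1})^{-w},\quad Y'=(\beta O_\gr)^{-w}. \]
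Suppose that $\beta D_{w-1}$ is connective.
Then $Y$ and $Y'$ are connective, and so is the cofiber $\Sigma^{1+\sigma}K_w$ of $Y\to Y'$.
Moreover, pasting pushouts gives
\[ \beta D_w\simeq\beta D_{w-1}\otimes_{\LSym(Y(-w))}\LSym(Y'(-w)). \]
This is a pushout of connective algebras, so it is connective and the induction continues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
We first record a vanishing range:
\begin{equation}\label{eq:vanish}
\Sigma^{-j\sigma}\uk\ \text{ lies in degrees }\leq-\min(j,2)\qquad(j\geq0).
\end{equation}
Indeed, this module is the cellular cochain complex $k\to k[C_2]\to\cdots\to k[C_2]$ of $S^{j\sigma}$, in degrees $0,\dots,-j$.
The underlying complex is exact in degrees $>-j$, and taking invariants is left exact.
Next, Lemma \ref{lem:conn} and the equivalence $\map(K_w,Q)\simeq\Sigma\,\map(\Sigma^{1+\sigma}K_w,\Sigma^\sigma Q)$ show for $w\geq2$ that
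\begin{equation}\label{eq:estimate}
\text{if $\Sigma^\sigma Q$ lies in degrees $\leq d$, then $\map(K_w,Q)$ lies in degrees $\leq d+1$.}
\end{equation}
Finally, by Construction \ref{cons:cells}, for any filtered algebra $R$ we have
\begin{equation}\label{eq:tower}
\begin{split}
\Map(B_1,R)&\simeq\Map(\Sigma^{-\sigma}\uk,R^{-1}),\\
\Map(B_w,R)&\simeq\fib\bigl(\Map(B_{w-1},R)\to\Map(K_w,R^{-w})\bigr),
\end{split}
\end{equation}
and the limit of this tower is $\Map(O_\fil,R)$.
The same holds for $D_w$, $O_\gr$ and graded $R$.

(1) Let $R$ be a connected filtered algebra such that each $\gr^{-i}R$ is a finite sum of copies of $\Sigma^{-i\sigma}\uk$.
Write $|R|$ for its colimit.
We claim that
\begin{equation}\label{eq:ff}
\Map(O_\fil,R)\longrightarrow\Map(O_\fil,c|R|)\simeq\Map(O,|R|)
\end{equation}
is an equivalence.
The cofiber $Q_w$ of $R^{-w}\to|R|$ is a sequential colimit of iterated extensions of the modules $\Sigma^{-i\sigma}\uk$ with $i>w$.
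By (\ref{eq:vanish}), $\Sigma^\sigma Q_1$ lies in degrees $\leq-1$, and $\Sigma^\sigma Q_w$ lies in degrees $\leq-2$ for $w\geq2$.
So $\map(\Sigma^{-\sigma}\uk,Q_1)$ lies in negative degrees, and by (\ref{eq:estimate}) so does $\map(K_w,Q_w)$.
Hence $R\to c|R|$ induces an equivalence of the towers (\ref{eq:tower}), which proves the claim.

The claim applies to $R=O_\fil^{\otimes n}$.
Since $\otimes$ is the coproduct, $\colim$ is therefore fully faithful on the tensor powers of $O_\fil$.
It is also symmetric monoidal, so the coalgebra structure of $O$ lifts uniquely to $O_\fil$.

If $R$ is another bialgebra as in the statement, (\ref{eq:ff}) lifts $O\simeq|R|$ to an algebra map $O_\fil\to R$.
This is an equivalence, because both sides are $\uk$ in weight $0$ and agree with their colimits in negative weights.
It respects the coalgebra structures by the uniqueness just proved.

(2) If $R$ is a graded algebra which vanishes in weights $\leq-2$, then (\ref{eq:tower}) gives $\Map(O_\gr,R)\simeq\Map(\Sigma^{-\sigma}\uk,R^{-1})$.
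This proves the statement for algebras.

Now let $R=O_\gr^{\otimes n}$, so that $R^{-w}$ is a finite sum of copies of $\Sigma^{-w\sigma}\uk$.
By (\ref{eq:vanish}) and (\ref{eq:estimate}), the space $\Map(K_w,R^{-w})$ is discrete for $w\geq2$.
So every map in the tower (\ref{eq:tower}) is an inclusion of components.
It follows that $\Map(O_\gr,O_\gr^{\otimes n})$ is a subset of the set $\Map(\Sigma^{-\sigma}\uk,R^{-1})\cong(k^{C_2})^n$, where $k^{C_2}$ is the ring of invariants.
A coalgebra structure on $O_\gr$ is thus determined by its comultiplication, which is an element of $(k^{C_2})^2$.
Counitality forces this element to be $(1,1)$.
\end{proof}

\begin{rmk}\label{rmk:circles}
By Theorem \ref{thm:circle}(2), $O_\gr$ is the bialgebra $\mathbb{D}^{\sigma,\vee}_+$ whose comodules are the $h^\sigma_+$-dg algebras of \cite[\S6.2]{Yang}.
By the theorem for the ring $k\times k$, the bialgebras $O_\fil^e$ and $O_\gr^e$ are the base changes to $k$ of Raksit's $\mathbb{T}^\vee_\fil$ and $\mathbb{D}^\vee_+$.
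Indeed, $\mathbb{T}^\vee_\fil$ is the Postnikov filtration of $\Z^{S^1}$ with a bialgebra structure lifting that of $\Z^{S^1}$, and $\mathbb{D}^\vee_+$ has underlying object $\Z\oplus\Sigma^{-1}\Z(-1)$ \cite[\S\S5.1, 6.1]{Rak}.
\end{rmk}

\subsection{Filtered real Hochschild homology}\label{subsec:main}

\begin{defn}
For $A\in\DAlg^\sigma_{\uk}$, put
\[ \HR_\fil(A/\uk)=F_{O_\fil}(A(0)),\qquad\LL\Omega^{\sigma,\bullet}_{A/\uk}=F_{O_\gr}(A(0)). \]
Since $A\mapsto A(0)$ is left adjoint to $X\mapsto X^0$, each is initial among all comodule algebras $X$ of its kind with a map $A\to X^0$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:norm}.
Part (2) is Proposition \ref{prop:cot}(1), with the comparison of underlying modules given by base change along $k\to k\times k$.

By Theorem \ref{thm:circle}(2), the algebra $O_\gr$ is equivalent to the algebra $E$ of \S\ref{subsec:cot}.
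Propositions \ref{prop:weil}(2) and \ref{prop:cot}(2) then give equivalences of graded algebras
\[ \LL\Omega^{\sigma,\bullet}_{A/\uk}\simeq W_E(A(0))\simeq\LSym_A(\Sigma^\sigma\LL_{A/\uk}(1)). \]
In particular $\LL\Omega^{\sigma,\bullet}_{A/\uk}$ is nonnegatively graded, so it has the universal property stated in (3).

Next, apply Proposition \ref{prop:weil}(2) with $f=\gr$ and with $f=\colim$.
We obtain equivalences of comodule algebras
\[ \gr\,\HR_\fil(A/\uk)\simeq\LL\Omega^{\sigma,\bullet}_{A/\uk},\qquad\colim\HR_\fil(A/\uk)\simeq F_{\cO(S^\sigma)}(A). \]
The first shows that $\HR_\fil(A/\uk)$ is $\Z_{\geq0}$-filtered.
So it has the universal property stated in (4), and its zeroth term is its colimit.
By the second, this colimit is $W_{\cO(S^\sigma)}(A)=\HR(A/\uk)$.

Finally, apply Proposition \ref{prop:weil}(2) with $f=(-)^e$.
By Remarks \ref{rmk:compare} and \ref{rmk:circles}, the underlying objects of $\LL\Omega^{\sigma,\bullet}_{A/\uk}$ and $\HR_\fil(A/\uk)$ are the initial nonnegative comodule algebras over $\mathbb{D}^\vee_+$ and $\mathbb{T}^\vee_\fil$ with a map from $A^e$ to weight zero.
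These are the definitions of the derived de Rham complex and of $\HH_\fil(A^e/k)$ in \cite[Definitions 5.3.3 and 6.2.5]{Rak}.
\end{proof}

\end{document}
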